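\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{u^{(n)}}
\newcommand{\pin}{\pi^{(n)}}
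\newcommand{\dd}{\,{\rm d}}
\newcommand{\tn}[1]{[\![#1]\!]}

\begin{document}

\title{A Wong--Zakai theorem for the mass-critical NLS in all dimensions, with the sharp Lebesgue range for the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Wong--Zakai approximations of the stochastic mass-critical nonlinear Schr\"odinger equation (NLS) on $\R^d$, defocusing or focusing below the ground state, converge in all moments of all Strichartz norms. The noise may be any real Wiener process with values in $L^m+L^\infty$, where $m\ge\max(2,d)$ and $(d,m)\ne(2,2)$. For every other $m$ the statement is false. Convergence in probability holds, for arbitrary finite-mode truncations, as soon as the standard deviation of the noise lies in $L^m+L^\infty$. This covers spatially homogeneous noise. Fan and Xu had treated the defocusing equation on $\R$ with noise summable in $L^1\cap L^\infty$.
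\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}

Let $d\ge1$ and $\mu=\pm1$. We study the mass-critical equation with conservative Stratonovich noise
\begin{equation}\label{eq:snls}
i\partial_tu+\Delta u=\N(u)+u\circ\dot W,\qquad \N(u)=\mu|u|^{4/d}u,\qquad u(0)=f,
\end{equation}
on $[0,1]\times\R^d$. Other finite time intervals reduce to this one by scaling. Put $p=2+\frac4d$. Let $M_*=\infty$ if $\mu=1$, and let $M_*$ be the $L^2$ norm of the ground state if $\mu=-1$.

\begin{assumption}\label{as}
The datum $f$ is $\F_0$-measurable, and $\|f\|_{L^2_x}\le M$ almost surely for some constant $M<M_*$. The noise is $W(t,x)=\sum_kV_k(x)B_k(t)$, where the $B_k$ are independent standard $(\F_t)$-Brownian motions, the $V_k$ are real, and
\[
\V:=\Big(\sum_kV_k^2\Big)^{1/2}\in L^m(\R^d)+L^\infty(\R^d)
\]
for some $m$ with
\begin{equation}\label{eq:range}
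m\ge\max(2,d),\qquad (d,m)\neq(2,2).
\end{equation}
\end{assumption}

Let $\pin$ be arbitrary deterministic partitions of $[0,1]$ with mesh $\|\pin\|\to0$. Let $W^{(n)}$ be the piecewise linear interpolation of $W$ along $\pin$, and let $\un$ solve
\begin{equation}\label{eq:un}
i\partial_t\un+\Delta\un=\N(\un)+\un\,\partial_tW^{(n)},\qquad \un(0)=f.
\end{equation}
A pair $(a,b)\in[2,\infty]^2$ is admissible if $\frac2a+\frac db=\frac d2$ and $(a,b,d)\ne(2,\infty,2)$. The solution $u$ of \eqref{eq:snls} is provided by Theorem~\ref{th:wp} below.

\begin{thm}\label{th:main}
Let Assumption~\ref{as} hold, and suppose that $W(1)\in L^m+L^\infty$ almost surely. Then, for every admissible pair $(a,b)$ and every $\rho\in[1,\infty)$,
\[
\E\|\un-u\|^\rho_{L^a_tL^b_x([0,1]\times\R^d)}\to0\qquad\text{as }n\to\infty .
\]
\end{thm}

The range \eqref{eq:range} cannot be enlarged, even for small data and a single Brownian motion.

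\begin{thm}\label{th:sharp}
Suppose that $m\in[1,\infty)$ does not satisfy \eqref{eq:range}. Let $0<M<M_*$, and let $\pin$ be the partition into $n$ equal intervals. There are a real $V\in L^1\cap L^m$ and a deterministic $f$ with $\|f\|_{L^2_x}<M$ such that, for $W=VB_1$, every $\un$ exists on $[0,1]$, but $\|\un\|_{L^p([0,1]\times\R^d)}\to\infty$ in probability along a subsequence.
\end{thm}

The hypothesis on $W(1)$ makes \eqref{eq:un} a classical equation. It typically fails for spatially homogeneous noise, where $\V$ is constant but the samples of $W(1)$ are unbounded. In that case one first truncates the noise. The next result says that no relation between the truncation and the mesh is needed.

\begin{thm}\label{th:general}
Let Assumption~\ref{as} hold. Let $W_n=\sum_kV_k^{(n)}B_k$ be real noises such that
\begin{enumerate}
\item $W_n(1)\in L^m+L^\infty$ almost surely, for each $n$;
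\item $\sup_n(\sum_k|V_k^{(n)}|^2)^{1/2}\in L^m+L^\infty$;
\item $\sum_k|V_k^{(n)}-V_k|^2\to0$ almost everywhere.
\end{enumerate}
In \eqref{eq:un}, let $W^{(n)}$ be the interpolation of $W_n$ along $\pin$. Then $\un\to u$ in probability in every admissible space $L^a_tL^b_x$. In particular, this holds for $W_n=\sum_{k\le k_n}V_kB_k$ and any sequence $k_n\to\infty$.
\end{thm}

\begin{rmk}
The theorem of Fan and Xu \cite{FX} is the case $d=1$, $\mu=1$, $\sum_k\|V_k\|_{L^1\cap L^\infty}<\infty$ of Theorem~\ref{th:main}, for the pairs $(\infty,2)$ and $(5,10)$. Here the noise need not decay and need not be bounded. For $d\ge3$ the exponent $m=d$ is scaling-critical.

Since $\V=\sqrt{\pi/2}\,\E|W(1)|$, Fernique's theorem shows that the condition on $\V$ follows from that on $W(1)$. So Theorem~\ref{th:main} has just one hypothesis on the noise.
\end{rmk}

\begin{rmk}
We obtain no rate of convergence. We do not know whether all moments converge in Theorem~\ref{th:general} for arbitrary $k_n$, and we do not solve \eqref{eq:un} for untruncated homogeneous noise. Theorem~\ref{th:sharp} does not exclude convergence in $L^\infty_tL^2_x$ alone.
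\end{rmk}

\subsection{The solution to (\ref{eq:snls})}

Write $S(t)=e^{it\Delta}$ and
\begin{gather*}
K_aF(t)=-i\int_a^tS(t-s)F(s)\dd s,\qquad K=K_0,\\
\cL v(t)=-i\sum_k\int_0^tS(t-s)\big(V_kv(s)\big)\dd B_k(s)-\frac i2K(\V^2v)(t).
\end{gather*}
A \emph{solution} of \eqref{eq:snls} is an adapted process whose paths are continuous in $L^2_x$, lie in every admissible space, and satisfy the It\^o form
\begin{equation}\label{eq:ito}
u=S(\cdot)f+K\N(u)+\cL u .
\end{equation}
The global results known to us do not cover Assumption~\ref{as}, so we also prove the following.

\begin{thm}\label{th:wp}
Under Assumption~\ref{as}, equation \eqref{eq:snls} has a unique solution. Its mass is conserved pathwise, and each of its admissible norms has finite moments of all orders.
\end{thm}

In the setting of \cite{FX}, the process constructed in \cite{FXwp} is a solution in this sense, by the estimates of Section~\ref{sec:prelim}. It therefore coincides with ours.

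\subsection{Background}

\subsubsection{Mass-critical NLS}

The local theory can be found in \cite{Caz}. Our only large-data input is the following theorem.

\begin{thm}[Dodson \cite{D1,D2,D3,D4}]\label{th:dodson}
If $\|f\|_{L^2_x}\le M<M_*$, the solution of $i\partial_tU+\Delta U=\N(U)$, $U(0)=f$, is global, and $\|U\|_{L^p(\R\times\R^d)}\le C(M)$.
\end{thm}

\subsubsection{Well-posedness of stochastic NLS}

The $L^2$ theory, and the truncation of the nonlinearity used in Section~\ref{sec:wp}, go back to de Bouard and Debussche \cite{dBD}. Brze\'zniak and Millet \cite{BM} proved stochastic Strichartz estimates. With these, Hornung \cite{Hor} constructed local mass-critical solutions for bounded noise coefficients. Global defocusing solutions were obtained by Fan and Xu \cite{FXwp} for $d=1$, and by Zhang \cite{Zh} in all dimensions for smooth coefficients with decaying derivatives. Sauerbrey and van Winden \cite{SvW} recently treated energy-subcritical equations in $H^1$. They assume $\V\in L^\infty$, and the exponents \eqref{eq:range} appear in their condition on the gradient of the noise.

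\subsubsection{Wong--Zakai convergence}

The subject originates in \cite{WZ}. See \cite{HP} for singular parabolic equations, and \cite{CLZ} for stochastic NLS viewed as a Hamiltonian flow. For the mass-critical equation the closest result is \cite{FX}. Also related is the support theorem of \cite{Zh}, which holds in all dimensions. It relies on a gauge transformation that differentiates the noise in space, and so is unavailable here.

We take three ideas from \cite{FX}: expanding Duhamel's formula a second time at the last grid point, treating the resulting first-order term as a martingale, and handling rare large increments by a crude pathwise bound.

\subsection{Sketch of proof of the main theorem}

Theorem~\ref{th:main} follows from Theorem~\ref{th:general} with $W_n=W$ and the uniform integrability given by the next bound.

\begin{thm}\label{th:bound}
Under the hypotheses of Theorem~\ref{th:main}, $\limsup_n\E\|\un\|_{L^a_tL^b_x}^\rho<\infty$ for every admissible $(a,b)$ and every $\rho<\infty$.
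\end{thm}

Both theorems rest on an expansion of $\un$ over one cell of the partition (Proposition~\ref{pr:step}), with constants that depend only on the variance of the noise. The potential has no usable pathwise bound, and the nonlinearity depends on it, so neither deterministic nor martingale estimates apply directly.

We show instead that the random Duhamel operator obeys Strichartz estimates simultaneously for all forcing terms dominated by a given deterministic function. The loss is only logarithmic in the size of that function. The outputs are in turn almost dominated by a second deterministic function, which is polynomially larger. The tool here is the Schatten-class Strichartz estimate of Frank, Lewin, Lieb and Seiringer \cite{FLLS}. Since the nonlinearity is superlinear, it absorbs the logarithms when this is iterated.

Given the expansion, we compare $\un$ with $u$ directly (Proposition~\ref{pr:stab}). What remains is the convergence of certain linear operators $\cL_n$ to $\cL$, which can be checked on step processes.

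For Theorem~\ref{th:sharp} we use coefficients that oscillate at spatial frequency $\sqrt{2\pi n}$. The interpolated noise then acts as a deterministic attractive potential. Outside the range \eqref{eq:range}, arbitrarily small coefficients can trap a wave in this way.

\subsection{Organization of the article}

Section~\ref{sec:prelim} collects the basic estimates, and Section~\ref{sec:wp} proves Theorem~\ref{th:wp}. The one-cell expansion occupies Section~\ref{sec:step}. Theorems~\ref{th:general}, \ref{th:bound} and~\ref{th:sharp} are proved in Sections~\ref{sec:conv}, \ref{sec:bound} and~\ref{sec:sharp}. The appendix contains the Gaussian inequalities that we use.

\subsection*{Notations}

Lowering $m$ enlarges $L^m+L^\infty$. We may therefore take $m=2$ if $d=1$, $m=d$ if $d\ge3$, and $m\in(2,4)$ as close to $2$ as we like if $d=2$. Then $(q,r)=(\frac{2m}d,\frac{2m}{m-2})$ is admissible and $2\le q<p$. For a time interval $I$ we write $L^s(I)=L^s(I\times\R^d)$ and
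\[
\|y\|_{\X(I)}=\max\big\{\|y\|_{L^\infty_tL^2_x(I)},\|y\|_{L^q_tL^r_x(I)}\big\}.
\]
We omit the interval when it is clear. By interpolation, $\|y\|_{L^p}\le\|y\|_\X$, and it suffices to prove the positive results in $\X$. The square of the $\X$ norm is subadditive in the interval.

Fix $\sigma\in L^m+L^\infty$ with $\sigma\ge\max(1,\V)$ and $\sigma^2\ge\sum_k|V_k^{(n)}|^2$ for all $n$, and put
\[
\|y\|_{\Y(I)}=\|y\|_{L^p(I)}+\|\sigma y\|_{L^2(I)}.
\]
Implicit constants may depend on $d,m,\sigma,M$, but not on $n$.

The cells of $\pin$ are $I_j=[t_j,t_{j+1})$, with lengths $h_j$. On $I_j$ we set
\[
G_j=\frac{W_n(t_{j+1})-W_n(t_j)}{\sqrt{h_j}},\qquad \xi=\partial_tW^{(n)}=\frac{G_j}{\sqrt{h_j}},\qquad \bar y(t)=S(t-t_j)y(t_j),\qquad K_*F=K_{t_j}F.
\]
A process is \emph{$\pin$-predictable} if its restriction to each $I_j$ is $\F_{t_j}$-measurable. Finally, $Z_n=o_\PP(\eta_n)$ means that $Z_n/\eta_n\to0$ in probability.

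\section{Preliminaries}\label{sec:prelim}

\subsection{Strichartz estimates}

On an interval $I$ with left endpoint $a$, the Strichartz estimates \cite{KT} read
\[
\|S(\cdot-a)f\|_{\X(I)}\lesssim\|f\|_{L^2_x},\qquad \|K_aF\|_{\X(I)}\lesssim\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x(I)}
\]
for every admissible $(\tilde q,\tilde r)$. For $b\in L^m+L^\infty$ define
\[
\eps_b(h)=\inf\big\{\|b_1\|_{L^m}+\sqrt h\,\|b_2\|_{L^\infty}:b=b_1+b_2\big\},\qquad \eps(h)=\eps_\sigma(h).
\]
Taking $b_1=b\1_{|b|>\lambda}$ with $\lambda$ large shows that $\eps_b(h)\to0$ as $h\to0$. By H\"older's inequality, for $|I|\le1$,
\begin{equation}\label{eq:eps}
\|by\|_{L^2(I)}\le\eps_b(|I|)\|y\|_{\X(I)},\qquad \|K_a(bF)\|_{\X(I)}\lesssim\eps_b(|I|)\|F\|_{L^2(I)} .
\end{equation}
We also have $\|\N(y)\|_{L^{p'}}=\|y\|_{L^p}^{p-1}$ and
\begin{equation}\label{eq:lip}
\|\N(y)-\N(z)\|_{L^{p'}}\lesssim(\|y\|_{L^p}+\|z\|_{L^p})^{4/d}\|y-z\|_{L^p}.
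\end{equation}
If $y=S(\cdot)f+KF$, with $F$ in a finite sum of dual admissible spaces, then by density
\begin{equation}\label{eq:mass}
\|y(t)\|_{L^2_x}^2=\|f\|_{L^2_x}^2+2\operatorname{Im}\int_0^t\langle F,y\rangle\dd s .
\end{equation}
Finally, we need the following case of \cite[Theorem 2]{FLLS}, in which $\mathfrak S^{d+2}$ is the Schatten class on $L^2(\R^d)$:
\begin{equation}\label{eq:flls}
\Big\|\int_\R S(-t)\,b(t,\cdot)\,S(t)\dd t\Big\|_{\mathfrak S^{d+2}}\lesssim\|b\|_{L^{(d+2)/2}(\R\times\R^d)} .
\end{equation}

\subsection{Stability and a pathwise bound}

The first lemma is the integral form of stability used in \cite{FXwp,FX}.

\begin{lem}\label{le:det}
There are $\eta_M,C_M>0$ with the following property. If $y\in\X(I)$ satisfies $y=S(\cdot-a)f+K_a\N(y)+z$ with $\|f\|_{L^2_x}\le M$ and $\|z\|_{\X(I)}\le\eta_M$, then $\|y\|_{\X(I)}\le C_M$.
\end{lem}

\begin{proof}
Let $U$ be the solution from Theorem~\ref{th:dodson} with $U(a)=f$. Split $I$ into $O_M(1)$ consecutive intervals $J_l$ on which $\|U\|_{L^p}$ is small. If $\eta_M$ is small, \eqref{eq:lip} and a continuity argument give inductively
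\[
\|y-U\|_{L^p(J_l)}\le2\eta_M+\sum_{i<l}\|y-U\|_{L^p(J_i)}.
\]
This bounds $\|y\|_{L^p(I)}$, and the Strichartz estimates then bound $\|y\|_{\X(I)}$.
\end{proof}

\begin{lem}\label{le:crude}
Let $G\in L^m+L^\infty$ be real, $0<h\le1$ and $\|f\|_{L^2_x}\le M$. The equation $y=S(\cdot)f+K\N(y)+K(h^{-1/2}Gy)$ has a unique solution in $\X(0,h)$. It conserves mass, and $\|y\|_{\X(0,h)}\lesssim1+\eps_G(h)$.
\end{lem}

\begin{proof}
On a subinterval $J$ of length at most $h/k$, \eqref{eq:eps} gives
\begin{equation}\label{eq:crude}
\|h^{-1/2}Gy\|_{L^1_tL^2_x(J)}\le k^{-1/2}\eps_G(h)\|y\|_{\X(J)} .
\end{equation}
The usual contraction therefore yields a unique local solution, which extends as long as its $\X$ norm stays finite. Its mass is conserved by \eqref{eq:mass}. Take $k=\lceil C(1+\eps_G(h)^2)\rceil$ with $C$ large. By Lemma~\ref{le:det} and a continuity argument, $\|y\|_{\X(J)}\le C_M$ on each of the $k$ intervals. Hence $\|y\|_{\X(0,h)}\le C_M\sqrt k$.
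\end{proof}

Thus $\un$ is well defined on $[0,1]$, it conserves mass, and $\un(t_j)$ is $\F_{t_j}$-measurable.

\subsection{Martingale estimates}

The following form of the stochastic Strichartz estimate of \cite{BM} includes the endpoints.

\begin{lem}\label{le:mart}
Let $Z$ be a c\`adl\`ag square-integrable $L^2_x$-valued martingale for some filtration $(\mathcal G_t)$. Then $\E\|S(\cdot)Z(\cdot)\|_{\X(0,1)}^2\lesssim\E\|Z(1)\|_{L^2_x}^2$.
\end{lem}

\begin{proof}
The $L^\infty_tL^2_x$ bound is Doob's inequality. By Jensen's inequality, $\|S(t)Z(t)\|_{L^r_x}\le\E[\phi_t|\mathcal G_t]$, where $\phi_t=\|S(t)Z(1)\|_{L^r_x}$. The map $\phi\mapsto(\E[\phi_t|\mathcal G_t])_t$ is bounded on $L^2_\omega L^2_t$ by Jensen, and on $L^2_\omega L^\infty_t$ by Doob. By interpolation it is bounded on $L^2_\omega L^q_t$; this is Stein's inequality \cite{St}. Finally, $\|\phi\|_{L^q_t}\lesssim\|Z(1)\|_{L^2_x}$.
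\end{proof}

The discrete counterpart of $\cL$ is
\[
\cL_nv=K(\xi v)+K\big(\xi K_*(\xi v)\big).
\]

\begin{cor}\label{co:L}
If the restriction of $F$ to each $I_j$ is $\F_{t_{j+1}}$-measurable and has conditional mean zero given $\F_{t_j}$, then
\begin{equation}\label{eq:disc}
\E\|KF\|_{\X(0,1)}^2\lesssim\sum_j\E\|F\|^2_{L^1_tL^2_x(I_j)} .
\end{equation}
Moreover, for $v$ predictable and $\pin$-predictable respectively,
\begin{equation}\label{eq:L}
\|\cL v\|_{L^2_\omega\X(0,1)}\lesssim\|\sigma v\|_{L^2_{\omega,t,x}},\qquad \|\cL_nv\|_{L^2_\omega\X(0,1)}\lesssim\|\sigma v\|_{L^2_{\omega,t,x}} .
\end{equation}
\end{cor}

\begin{proof}
Write
\begin{equation}\label{eq:split}
KF(t)=S(t)Z(t)+K_*F(t),\qquad Z(t)=-i\sum_{t_{j+1}\le t}\int_{I_j}S(-s)F(s)\dd s .
\end{equation}
Lemma~\ref{le:mart} and the Strichartz estimate on each cell give \eqref{eq:disc}. The bound for $\cL$ follows from Lemma~\ref{le:mart}, It\^o's isometry and \eqref{eq:eps}. For $\cL_n$, independence gives
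\begin{equation}\label{eq:first}
\E\|\xi v\|^2_{L^1_tL^2_x(I_j)}\le\E\|G_jv\|_{L^2(I_j)}^2\le\E\|\sigma v\|^2_{L^2(I_j)},
\end{equation}
so \eqref{eq:disc} handles $K(\xi v)$. Given $\F_{t_j}$, the field $K_*(\xi v)$ is Gaussian on $I_j$, and $G_j/\sigma$ has variance at most one. By \eqref{eq:mult},
\[
\E\|\sigma^{-1}\xi K_*(\xi v)\|_{L^2(I_j)}^2\lesssim h_j^{-1}\E\|K_*(\xi v)\|^2_{L^2(I_j)}\le\E\|\xi v\|^2_{L^1_tL^2_x(I_j)} .
\]
Sum over $j$, and apply \eqref{eq:eps} with $b=\sigma$.
\end{proof}

Multiplying by indicator functions gives conditional versions of these bounds.

\section{The limiting equation -- proof of Theorem~\ref{th:wp}}\label{sec:wp}

\subsection{Uniqueness and local solutions}

Let $\mathbb X$ be the space of adapted $L^2_x$-continuous processes with $\E\|y\|_{\X(0,1)}^2<\infty$. Split $[0,1]$ into consecutive intervals $J_l$ of length at most $\delta'$. By \eqref{eq:L} and \eqref{eq:eps},
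\[
\|\cL y\|_{L^2_\omega\X(J_l)}\le C\eps(\delta')\sum_{i\le l}\|y\|_{L^2_\omega\X(J_i)} .
\]
For small $\delta'$, $\cL$ is therefore a contraction in the equivalent norm $\sum_l2^{-l}\|y\|_{L^2_\omega\X(J_l)}$. Thus $1-\cL$ is invertible on $\mathbb X$.

The same argument gives uniqueness up to any stopping time. Stop two solutions when one of them reaches $\X$ norm $R$, or reaches $L^p$ norm $\delta$ on some interval of length at most $\delta'$. By \eqref{eq:lip}, their difference $w$, set to zero after this time, satisfies
\[
\|w\|_{L^2_\omega\X(J_l)}\le C\big(\eps(\delta')+\delta^{4/d}\big)\sum_{i\le l}\|w\|_{L^2_\omega\X(J_i)}.
\]
So $w=0$ for small $\delta,\delta'$. Now let $R\to\infty$ and $\delta'\to0$.

For existence, let $\phi(s)=\min\{1,(2-s)_+\}$. For a stopping time $\tau$ put
\[
\N_\tau(y)(t)=\1_{t>\tau}\,\phi\big(\|y\|_{L^p(\tau,t)}/\delta\big)\,\N(y(t)).
\]
This map is Lipschitz from $L^p$ to $L^{p'}$, with constant $C\delta^{4/d}$. Indeed, suppose that the norm of $y_1$ reaches $2\delta$ no later than that of $y_2$, and call the two cutoffs $\phi_1,\phi_2$. The difference is $\phi_1(\N(y_1)-\N(y_2))+(\phi_1-\phi_2)\N(y_2)$. Each function that occurs has $L^p$ norm at most $2\delta$ on the support of its cutoff, and $|\phi_1-\phi_2|\le\|y_1-y_2\|_{L^p}/\delta$.

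Start with $\tau_0=0$. Suppose that $u$ solves \eqref{eq:ito} up to $\tau_l$, with $\|u\|^p_{L^p(0,\tau_l)}\le l\delta^p$. For a small fixed $\delta$, the map
\[
y\mapsto(1-\cL)^{-1}\big[S(\cdot)f+K(\1_{[0,\tau_l]}\N(u))+K\N_{\tau_l}(y)\big]
\]
is a contraction on $\mathbb X$. Its fixed point agrees with $u$ up to $\tau_l$, by uniqueness for the linear equation. It solves \eqref{eq:ito} up to the time $\tau_{l+1}$ at which $\|y\|_{L^p(\tau_l,\cdot)}$ reaches $\delta$, with $\tau_{l+1}=1$ if this does not happen. We obtain a solution on each $[0,\tau_l]$, and
\begin{equation}\label{eq:taul}
\|u\|_{L^p(0,\tau_l)}^p=l\delta^p\quad\text{on }\{\tau_l<1\}.
\end{equation}

To see that the mass is conserved, let $P=e^{\lambda\Delta}$. It\^o's formula gives
\begin{align*}
{\rm d}\|Pu\|_{L^2_x}^2={}&\Big[2\operatorname{Im}\langle\N(u),P^2u\rangle-\operatorname{Re}\langle\V u,\V P^2u\rangle+\sum_k\|PV_ku\|_{L^2_x}^2\Big]\dd t\\
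&+2\sum_k\operatorname{Im}\langle V_ku,P^2u\rangle\dd B_k .
\end{align*}
As $\lambda\downarrow0$, $P^2$ tends strongly to the identity on $\ell^2L^2_x$ and on the dual admissible spaces. Applying $P^2-1$ to \eqref{eq:ito}, we see that $P^2u\to u$ in $L^2_\omega\X(0,\tau_l)$. By \eqref{eq:eps} we may pass to the limit, and the limiting right-hand side vanishes.

\subsection{The global bound}

Fix $l$ and a stopping time $\theta\le\tau_l$. Let $z=\cL(\1_{(\theta,\tau_l]}u)$. Let $\theta'$ be the minimum of $\theta+\delta'$, $\tau_l$, and the first time at which $\|z\|_{\X(\theta,\cdot)}=\eta_M$. Lemma~\ref{le:det} gives $\|u\|_{\X(\theta,\theta')}\le C_M$. Hence, by \eqref{eq:L} and \eqref{eq:eps},
\[
\E\big[\|z\|^2_{\X(\theta,\theta')}\,\big|\,\F_\theta\big]\lesssim\eps(\delta')^2 .
\]
For small $\delta'$ it follows that $\theta'=(\theta+\delta')\wedge\tau_l$ with conditional probability at least $\frac12$.

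Iterate from $\theta=0$. The number of steps needed to reach $\tau_l$ is stochastically dominated by the number of fair coin tosses needed to obtain $\lceil1/\delta'\rceil$ heads. So $\|u\|_{\X(0,\tau_l)}$ has exponential tails, uniformly in $l$. By \eqref{eq:taul}, $\PP(\tau_l<1)\to0$, and the theorem follows.\qed

\section{Expansion over one cell}\label{sec:step}

\subsection{Statement and overview of the proof}

In this section $I=[0,h]$, and $f$ is deterministic with $\|f\|_{L^2_x}\le M$. Let $g(x)=\sum_kc_k(x)\zeta_k$, where the $\zeta_k$ are independent standard Gaussians and the $c_k$ are real with $\sum_kc_k^2\le1$. Put $\xi=h^{-1/2}\sigma g$. We assume that $\xi\in L^m+L^\infty$ almost surely, but no estimate will depend on its norm.

Let $u$ be the solution of $u=S(\cdot)f+K\N(u)+K(\xi u)$ given by Lemma~\ref{le:crude}, and set
\[
v=S(\cdot)f,\qquad \psi=K(\xi v),\qquad \beta=\|\sigma v\|_{L^2(I)},\qquad\gamma=\|v\|_{\Y(I)} .
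\]
Let $H=L^2(I\times\R^d,h^{-1}{\rm d}t\,{\rm d}x)$, so that $\|y\|_H\le\|y\|_\X$. Define
\[
\tn y=\|y\|_{\X(I)}+\|gy\|_H=\|y\|_{\X(I)}+\|\sigma^{-1}\xi y\|_{L^2(I)} .
\]

\begin{prop}\label{pr:step}
There are $h_0,\gamma_0\in(0,1)$, depending only on $d,m,\sigma$, with the following property. If $h\le h_0$, then $u=v+\psi+r_1+r_2$, where
\begin{equation}\label{eq:step1}
\big\|\tn\psi\big\|_{L^{12}_\omega}\lesssim\beta,\qquad\big\|\tn{r_1}\big\|_{L^{12}_\omega}\lesssim\eps(h)\beta .
\end{equation}
If also $\gamma\le\gamma_0$, then
\begin{equation}\label{eq:step2}
\PP\big(\tn{r_2}>\gamma^{1+3/d}\big)\le\gamma^{12}.
\end{equation}
\end{prop}

The exponent in \eqref{eq:step2} is chosen so that $2(1+3/d)>p$. This will allow us to sum the squares of the errors over the cells.

Write $\eps=\eps(h)$ and $A\phi=h^{-1/2}K(\sigma\phi)$, so that $K\xi=Ag$. By \eqref{eq:eps}, $\|A\phi\|_{\X(0,t)}\lesssim\eps\|\1_{[0,t]}\phi\|_H$. Fubini's theorem then gives
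\begin{equation}\label{eq:volterra}
\|A_\lambda\|_{H\to H}\lesssim\eps\lambda^{-1/2},\qquad A_\lambda:=e^{-\lambda t/h}Ae^{\lambda t/h},\quad\lambda>0 .
\end{equation}
The same computation with $\sigma g$ in place of $\sigma$ shows that $K\xi$ almost surely has spectral radius zero on $H$. Put
\[
\cR=\sum_{\nu\ge0}(K\xi)^\nu,\qquad\cK=\cR K,\qquad y=\cR v=v+\cR\psi .
\]
Almost surely, $\cK:L^{p'}\to\X$ is bounded and causal, and $u=y+\cK\N(u)$. We take
\[
r_1=\cR\psi-\psi,\qquad r_2=\cK\N(u).
\]
Fix $\ell=20(d+4)^2$. From now on $h$ is small, depending on $d,m,\sigma$. We use two lemmas.

\begin{lem}\label{le:dyson}
If $\phi$ belongs to the space $\cP_1(H)$ of $H$-valued Gaussian polynomials of degree at most one, then
\begin{equation}\label{eq:dyson1}
\big\|\tn{\cR\phi-\phi}\big\|_{L^{2\ell}_\omega}+\|\cR\phi-\phi\|_{L^p_{t,x}L^{2\ell}_\omega}\lesssim\eps\|\phi\|_{L^2_\omega H} .
\end{equation}
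If $T$ is a deterministic operator of rank at most $N$ from a Hilbert space into $H$, then
\begin{equation}\label{eq:dyson2}
\big\|\,\|e^{|g|}\cR T\|_{\rm op}\big\|_{L^{2\ell}_\omega}\lesssim N^{1/(2\ell)}\|T\|_{\rm op}.
\end{equation}
\end{lem}

We have $\psi\in\cP_1(H)$ and $\|\psi\|_\X\lesssim\|g\sigma v\|_{L^2(I)}$. By \eqref{eq:mult}, \eqref{eq:hyper} and Minkowski's inequality, both $\|\tn\psi\|_{L^{2\ell}_\omega}$ and $\|\psi\|_{L^p_{t,x}L^{2\ell}_\omega}$ are $O(\beta)$. So \eqref{eq:dyson1} gives \eqref{eq:step1}, as well as
\begin{equation}\label{eq:y}
\|y\|_{L^{2\ell}_\omega L^p_{t,x}}\le\|y\|_{L^p_{t,x}L^{2\ell}_\omega}\lesssim\gamma .
\end{equation}

\begin{lem}\label{le:dom}
There are constants $C_0\ge2$ and $D_*$ such that the following holds. Let $\gamma\le1$ and $D\ge D_*$, and let $w\ge0$ be deterministic with $\|w\|_{L^p(I)}\le D$. Then there are a deterministic $w'\ge w$ with $\|w'\|_{L^p(I)}\le D^{C_0}$ and an event of probability at least $1-D^{-13}$ on which
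\begin{gather}
\tn{\cK F}\le C(\log D)^3\|F\|_{L^{p'}}+D^{-6},\label{eq:dom1}\\
\big\|(|y+\cK F|-w')_+\big\|_{L^p}\le D^{-6},\label{eq:dom2}
\end{gather}
simultaneously for all $F$ with $|F|\le(2w)^{p-1}$.
\end{lem}

\begin{proof}[Proof of \eqref{eq:step2} assuming Lemmas~\ref{le:dyson} and~\ref{le:dom}]
We may assume that $\gamma>0$. Put
\[
\theta=\frac1{2(d+4)},\qquad \Lambda=C_0^{\,d},\qquad D_k=\gamma^{-C_0^k},\qquad\delta_k=\gamma^{1-\theta}\Lambda^{-k}\qquad(k\ge0).
\]
Let $w_0=0$, and let $w_{k+1}$ be the function $w'$ that Lemma~\ref{le:dom} associates with $(w_k,D_k)$. Consider the event on which the conclusions of that lemma hold for every $k$, and $\|y\|_{L^p}\le\delta_0/2$. By \eqref{eq:y}, its complement has probability at most $\sum_kD_k^{-13}+C\gamma^{2\ell\theta}$, which is at most $\gamma^{12}$ for small $\gamma$. We work on this event, and show that $\cT z=y+\cK\N(z)$ preserves the closed set
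\[
\cB=\big\{z\in L^p(I):\ \|(|z|-w_k)_+\|_{L^p}\le\delta_k\ \text{ for all }k\ge0\big\}.
\]

Let $z\in\cB$. Then $\|z\1_{|z|>2w_k}\|_{L^p}\le2\delta_k$. Hence $\N(z)=\sum_{k\ge0}F_k$ in $L^{p'}$, where
\[
F_k=\N(z)\1_{2w_k<|z|\le2w_{k+1}},\qquad\|F_k\|_{L^{p'}}\le(2\delta_k)^{p-1}\lesssim\gamma^{1+\frac7{2d}}\Lambda^{-k}C_0^{-4k}.
\]
Apply \eqref{eq:dom1} with $(w_{k+1},D_{k+1})$, and note that $(\log D_{k+1})^3\lesssim C_0^{3k}|\log\gamma|^3$. If $\gamma_0$ is small, we get $\tn{\cK F_k}\le\frac12\gamma^{1+3/d}\Lambda^{-k}$ for all $k$. Therefore
\begin{equation}\label{eq:tail}
\tn{\cK(\N(z)\1_{|z|>2w_k})}\le\gamma^{1+3/d}\Lambda^{-k}.
\end{equation}
The case $k=0$ gives $\|\cT z\|_{L^p}\le\delta_0$. Combining \eqref{eq:tail} with \eqref{eq:dom2} for $F=\N(z)\1_{|z|\le2w_k}$ gives
\[
\|(|\cT z|-w_{k+1})_+\|_{L^p}\le D_k^{-6}+\gamma^{1+3/d}\Lambda^{-k}\le\delta_{k+1}.
\]
Thus $\cT\cB\subset\cB$.

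Every $z\in\cB$ satisfies $\|z\|_{L^p(J)}\le\|w_k\|_{L^p(J)}+\delta_k$ for all $k$ and all intervals $J$. So, for fixed $\omega$, we can split $I$ into finitely many intervals on which $u$ and all elements of $\cB$ are as small in $L^p$ as we please. By \eqref{eq:lip} and causality, the iterates $\cT^\nu0$ converge to the fixed point $u$ on each of these intervals in turn. Hence $u\in\cB$, and \eqref{eq:tail} with $k=0$ is the required bound.
\end{proof}

\subsection{The linear flow -- proof of Lemma~\ref{le:dyson}}

Multiplication by $g$ commutes with functions of $t$. So, for $\nu\ge1$,
\[
(Ag)^\nu=e^{\nu t/h}(A_\nu g)^\nu e^{-\nu t/h}.
\]
By \eqref{eq:volterra}, the product of the norms of the deterministic factors on the right is at most $(C\eps/\sqrt\nu)^\nu$.

Let $\Theta_\nu=g(Ag)^\nu\phi\in\cP_{\nu+2}(H)$. Applying \eqref{eq:mult} $\nu+1$ times costs $2^{\nu+1}\sqrt{(\nu+2)!}$, so
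\[
\|\Theta_\nu\|_{L^2_\omega H}\lesssim(C\eps)^\nu\|\phi\|_{L^2_\omega H}.
\]
We have $\cR\phi-\phi=\sum_{\nu\ge0}A\Theta_\nu$, with
\[
\tn{A\Theta_\nu}\lesssim\eps\|\Theta_\nu\|_H+\|\Theta_{\nu+1}\|_H,\qquad \|A\Theta_\nu\|_{L^p_{t,x}L^2_\omega}\le\|A\Theta_\nu\|_{L^2_\omega L^p_{t,x}}\lesssim\eps\|\Theta_\nu\|_{L^2_\omega H}.
\]
By \eqref{eq:hyper}, passing from $L^2_\omega$ to $L^{2\ell}_\omega$ costs at most $(2\ell)^{(\nu+3)/2}$. The series converges for small $\eps$, and \eqref{eq:dyson1} follows.

Next, Lemma~\ref{le:word} and the inequality $(\nu+k)^{\nu+k}\le2^{\nu+k}\nu^\nu k^k$ give
\[
\big\|\,\|g^k(Ag)^\nu T\|_{\rm op}\big\|_{L^{2\ell}_\omega}\le N^{1/(2\ell)}(16\ell k)^{k/2}(C\eps\sqrt\ell)^\nu\|T\|_{\rm op}.
\]
Divide by $k!$ and sum over $k,\nu\ge0$ to obtain \eqref{eq:dyson2}.\qed

\subsection{Dominated forcing terms -- proof of Lemma~\ref{le:dom}}

Put $a=(w/D)^{2/d}$, so that $\|a\|_{L^{d+2}(I)}\le1$. Note that $\frac1{p'}=\frac12+\frac1{d+2}$. For large $D$, every $F$ in question can be written as
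\[
F=a\phi,\qquad\|\phi\|_{L^2(I)}\le(2D)^{p-1}\le D^6 .
\]

\emph{Step 1: finite rank approximation.} We claim that there are increasing deterministic orthogonal projections $P_k$ on $L^2(I)$, with $P_0=0$, such that
\begin{equation}\label{eq:rank}
\operatorname{rank}P_k\lesssim2^{\ell k},\qquad\|Ka(1-P_k)\|_{L^2(I)\to\X}\lesssim2^{-k}.
\end{equation}
For $k\ge1$, split $I$ into $2^{(d+2)k}$ intervals $J_l$ with $\|a\|_{L^{d+2}(J_l)}\le2^{-k}$. Let $T_l\phi=\int_{J_l}S(-s)(a\phi)(s)\dd s$. By \eqref{eq:flls}, $\|T_lT_l^*\|_{\mathfrak S^{d+2}}\lesssim1$. So $T_l$ has $O(2^{2(d+2)(d+3)k})$ singular values larger than $2^{-(d+3)k}$. Let the range of $P_k$ be spanned by the range of $P_{k-1}$ and the corresponding right singular vectors of all the $T_l$. The rank bound follows.

If $P_k\phi=0$, then $\sum_l\|T_l\phi\|_{L^2_x}\le2^{-k}\|\phi\|_{L^2(I)}$. On $J_l$,
\[
K(a\phi)(t)=-i\sum_{l'<l}S(t)T_{l'}\phi+K(\1_{J_l}a\phi)(t).
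\]
The first terms, taken together, have $\X(I)$ norm $O(2^{-k}\|\phi\|_{L^2(I)})$. The second term has $\X(J_l)$ norm $O(2^{-k}\|\phi\|_{L^2(J_l)})$, and we sum its squares over $l$. This proves \eqref{eq:rank}.

Let $Q_k=\|e^{|g|}\cR Ka(1-P_k)\|_{L^2(I)\to H}$. Apply \eqref{eq:dyson2} to $T=Ka(P_{k'+1}-P_{k'})$ and sum over $k'\ge k$. This gives
\begin{equation}\label{eq:Q}
\|Q_k\|_{L^{2\ell}_\omega}\lesssim2^{-k/2}.
\end{equation}

\emph{Step 2: proof of \eqref{eq:dom1}.} Outside an event of probability $O(D^{-2\ell})$ we have $Q_0\le D$. Then $z=\cK F$ satisfies $\|e^{|g|}z\|_H\le D^7$. Take $R=30\log D$, and put
\[
z_>=g\1_{|g|>R}\,z,\qquad\kappa=\|F\|_{L^{p'}}+\|z_>\|_H.
\]
Then $\|z_>\|_H\le e^{-R/2}D^7=D^{-8}$, and
\[
z=K\big(\xi\1_{|g|\le R}\,z+F+h^{-1/2}\sigma z_>\big).
\]
Since $\xi$ is real, the first term drops out of \eqref{eq:mass}. Hence $\|z\|^2_{L^\infty_tL^2_x}\lesssim\kappa\|z\|_\X$.

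Split $I$ into $\lceil R^2\rceil$ equal intervals $J$. On each of them,
\[
\|\xi\1_{|g|\le R}\,z\|_{L^1_tL^2_x(J)}\le\|\sigma z\|_{L^2(J)}\le\eps\|z\|_{\X(J)},
\]
so $\|z\|_{\X(J)}\lesssim\|z\|_{L^\infty_tL^2_x}+\kappa$. Summing the squares gives $\|z\|_\X\lesssim R\big(\sqrt{\kappa\|z\|_\X}+\kappa\big)$, and so $\|z\|_\X\lesssim R^2\kappa$. Finally, $\|gz\|_H\le R\|z\|_\X+\kappa$. Thus $\tn z\lesssim R^3\kappa$, which implies \eqref{eq:dom1} for large $D$.

\emph{Step 3: proof of \eqref{eq:dom2}.} Choose $k$ with $D^{40}\le2^k<2D^{40}$. By \eqref{eq:Q}, $Q_k\le D^{-19}$ outside an event of probability $O(D^{-2\ell})$. Since $\cK=K+Ag\cK$, we then have
\[
\|\cK a(1-P_k)\phi\|_{L^p}\lesssim(2^{-k}+Q_k)D^6\lesssim D^{-13}.
\]
Let $(e_\nu)$ be an orthonormal basis of the range of $P_k$. Then
\[
|y+\cK aP_k\phi|\le\Phi:=|y|+D^6\sum_\nu|\cR K(ae_\nu)|,
\]
and $\Phi$ does not depend on $F$. Let $\Phi^*(t,x)=\|\Phi(t,x)\|_{L^{2\ell}_\omega}$. By \eqref{eq:y}, \eqref{eq:dyson1} and \eqref{eq:rank}, $\|\Phi^*\|_{L^p}\le D^{40\ell+7}$ for large $D$.

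Put $w'=w+\lambda\Phi^*$ with $\lambda=D^{40\ell+28}$. Since $(\Phi-w')_+\le\Phi^2/(\lambda\Phi^*)$,
\[
\|(\Phi-w')_+\|_{L^p_{\omega,t,x}}\le\|\Phi^*\|_{L^p}/\lambda\le D^{-21}.
\]
So $\|(\Phi-w')_+\|_{L^p}\le D^{-7}$ outside an event of probability $D^{-14}$. This proves \eqref{eq:dom2}, with $C_0=80\ell+36$. The three exceptional events have total probability at most $D^{-13}$ for large $D$.\qed

\subsection{Application to the approximations}

Suppose that $\|\pin\|\le h_0$, and let $v=\overline{\un}$. Conditionally on $\F_{t_j}$, Proposition~\ref{pr:step} applies on $I_j$ with $g=G_j/\sigma$. We obtain
\[
\un=v+\psi+r_1+r_2\quad\text{on }[0,1),\qquad\psi=K_*(\xi v),
\]
and write $\beta_j,\gamma_j,\tn{\cdot}_j$ for the quantities on $I_j$. Duhamel's formula becomes
\begin{equation}\label{eq:expand}
\un=S(\cdot)f+K\N(\un)+\cL_nv+K\big(\xi(r_1+r_2)\big).
\end{equation}
If an interval $J$ with left endpoint $a$ is a union of cells, \eqref{eq:eps} gives
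\begin{equation}\label{eq:rem}
\|K_a(\xi z)\|_{\X(J)}\lesssim\eps(|J|)\Big(\sum_{I_j\subset J}\tn z_j^2\Big)^{1/2}.
\end{equation}

\section{Convergence in probability -- proof of Theorem~\ref{th:general}}\label{sec:conv}

\subsection{Overview of the proof}

We separate stability from consistency. The first proposition does not use hypothesis 3 of Theorem~\ref{th:general}. This will matter in Section~\ref{sec:sharp}.

\begin{prop}\label{pr:stab}
Let $W_n$ satisfy hypotheses 1 and 2 of Theorem~\ref{th:general}. Let $u\in\mathbb X$ satisfy $u(0)=f$ and
\begin{gather}
\sup_n\E\sum_j\|u-\bar u\|^2_{\X(I_j)}<\infty,\label{eq:H1}\\
\|u-S(\cdot)f-K\N(u)-\cL_n\bar u\|_\X\to0\quad\text{in probability}.\label{eq:H2}
\end{gather}
Then $\|\un-u\|_\X\to0$ in probability.
\end{prop}

\begin{prop}\label{pr:cons}
Let $W_n$ satisfy all the hypotheses of Theorem~\ref{th:general}. Let $v$ be predictable, let $v_n$ be $\pin$-predictable, and suppose that $\sigma v_n\to\sigma v$ in $L^2_{\omega,t,x}$. Then $\cL_nv_n\to\cL v$ in $L^2_\omega\X$.
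\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:general} assuming Propositions~\ref{pr:stab} and~\ref{pr:cons}]
On $I_j$, the solution of \eqref{eq:ito} satisfies $u-\bar u=K_{t_j}\N(u)+\cL(\1_{I_j}u)$. Since $p'\le2$, the expectation in \eqref{eq:H1} is at most $C\,\E\big(\|u\|_{L^p}^{2(p-1)}+\|\sigma u\|_{L^2}^2\big)$, which is finite by Theorem~\ref{th:wp}. By \eqref{eq:eps}, condition \eqref{eq:H1} implies
\begin{equation}\label{eq:ubar}
\E\|\sigma(u-\bar u)\|_{L^2}^2\lesssim\eps(\|\pin\|)^2\to0 .
\end{equation}
Proposition~\ref{pr:cons} now gives $\cL_n\bar u\to\cL u$, which is \eqref{eq:H2}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:stab}}

Put $w=\un-u$ and $v=\overline{\un}$, so that $\bar w=v-\bar u$. Let $\eps_n=\eps(\|\pin\|)$ and $s=2+6/d$, so that $p<s\le8$. We will use that $\sum_j\|z\|^{s'}_{\Y(I_j)}\le\|z\|_\Y^{s'}$ whenever $s'\ge p$.

\emph{Step 1: a stopping time.} By continuity of the paths, $\|u-\bar u\|_{L^\infty_tL^2_x}\to0$ almost surely. Interpolating with \eqref{eq:H1} and using \eqref{eq:ubar}, we get $\|u-\bar u\|_\Y\to0$ in probability. Consequently
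\[
\sum_j\|\bar u\|_{\Y(I_j)}^s\le\|\bar u\|_\Y^p\max_j\|\bar u\|^{s-p}_{\Y(I_j)}\to0\quad\text{in probability}.
\]
Choose $\eta=\eta_n\to0$ so slowly that each of the following is $o_\PP(\eta)$: the norm in \eqref{eq:H2}, $\|u-\bar u\|_\Y$, $(\sum_j\|\bar u\|^s_{\Y(I_j)})^{1/s}$, and $\eps_n^{1-2/p}$.

Let $\delta$ be a small constant, fixed in Step 3. Given $\kappa>0$, choose $\delta'\le\delta$ such that
\[
\PP\Big(\sup_{|J|\le\delta'}\|u\|_{L^p(J)}>\delta/2\Big)\le\kappa .
\]
Let $\tau$ be the first grid point $t_j<1$ at which one of the following holds, and let $\tau=1$ if there is none:
\begin{itemize}
\item[(i)] $\|\bar w\|_{\Y(0,t_{j+1})}>\eta$;
\item[(ii)] $\sum_{i\le j}\|\bar u\|^s_{\Y(I_i)}>\eta^s$;
\item[(iii)] $\|\bar u\|_{L^p(J)}>\delta$ for some interval $J\subset[0,t_{j+1}]$ with $|J|\le\delta'$.
\end{itemize}
These events belong to $\F_{t_j}$, so $\1_{[0,\tau)}$ is $\pin$-predictable. By construction,
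\begin{equation}\label{eq:stopped}
\|\bar w\|_{\Y(0,\tau)}\le\eta,\qquad\sum_{t_j<\tau}\gamma_j^s\le(2\eta)^s,\qquad\E\sum_{t_j<\tau}\beta_j^2=O(1).
\end{equation}

\emph{Step 2: the remainders.} Let $n$ be large. By \eqref{eq:step2} and \eqref{eq:stopped}, with probability $1-O(\eta^{12})$ we have $\sum_{t_j<\tau}\tn{r_2}_j^2\le(2\eta)^s$. By \eqref{eq:step1}, $\E\sum_{t_j<\tau}\tn{r_1}_j^2=O(\eps_n^2)$. Hence
\begin{equation}\label{eq:rsmall}
\sum_{t_j<\tau}\tn{r_1+r_2}_j^2=o_\PP(\eta^2).
\end{equation}
Mass conservation gives $\beta_j\lesssim\eps_n$. So \eqref{eq:step1} and \eqref{eq:eps} also yield
\[
\E\|\sigma\psi\|_{L^2(0,\tau)}^2=O(\eps_n^2),\qquad\E\|\psi\|_{L^p(0,\tau)}^p\lesssim\E\sum_{t_j<\tau}\beta_j^p=O(\eps_n^{p-2}).
\]
It follows that $\un-v$, and hence $w-\bar w$, is $o_\PP(\eta)$ in $\Y(0,\tau)$.

The functions $u,\bar u,v,\un$ are bounded in probability in $L^p(0,\tau)$. Combining \eqref{eq:expand}, \eqref{eq:rem}, \eqref{eq:H2}, \eqref{eq:rsmall} and \eqref{eq:lip}, we arrive at
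\begin{equation}\label{eq:Z}
\|w-Z\|_{\X(0,\tau)}+\|\bar w-Z\|_{\Y(0,\tau)}=o_\PP(\eta),
\end{equation}
where
\[
Z=K\big(\1_{[0,\tau)}(\N(v)-\N(\bar u))\big)+\cL_n(\1_{[0,\tau)}\bar w).
\]

\emph{Step 3: iteration.} Split $[0,1]$ at grid points into at most $3/\delta'$ consecutive intervals $J_l$ of length at most $\delta'$. Put
\[
a_l=\|\1_{[0,\tau)}\bar w\|_{L^2_\omega L^p(J_l)},\qquad b_l=\|\1_{[0,\tau)}\sigma\bar w\|_{L^2_\omega L^2(J_l)},\qquad\Sigma_l=\sum_{i\le l}(\delta^{4/d}a_i+b_i).
\]
Once $\eta\le\delta$, condition (iii), \eqref{eq:lip} and \eqref{eq:L} give $\|Z\|_{L^2_\omega\X(J_l)}\le C\Sigma_l$.

Since $\|\bar w\|_{\Y(0,\tau)}\le\eta$, we may replace the error in \eqref{eq:Z} by its minimum with $\eta$ when we estimate $\bar w$. That minimum is $o(\eta)$ in $L^2_\omega$. Therefore
\[
a_l\le C\Sigma_l+o(\eta),\qquad b_l\le C\eps(\delta)\Sigma_l+o(\eta).
\]
Fix $\delta$ such that $C(\delta^{4/d}+\eps(\delta))\le\frac12$. Then $\Sigma_l\le2\Sigma_{l-1}+o(\eta)$, so every $\Sigma_l$ is $o(\eta)$. By \eqref{eq:Z},
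\[
\|w\|_{\X(0,\tau)}+\|\bar w\|_{\Y(0,\tau)}=o_\PP(\eta).
\]

If $\tau=t_j<1$, then $\|\bar w\|_{\Y(0,t_{j+1})}\le\|\bar w\|_{\Y(0,\tau)}+C\|w(\tau)\|_{L^2_x}$. So the probability that (i) causes the stop tends to zero. The same is true of (ii), and the probability for (iii) is at most $\kappa+o(1)$. Thus $\limsup_n\PP(\|w\|_{\X(0,1)}>\eta_n)\le\kappa$, and $\kappa$ was arbitrary.\qed

\subsection{Proof of Proposition~\ref{pr:cons}}

By \eqref{eq:L}, linearity and density, it suffices to consider
\[
v=\1_E\1_{[a,b)}(t)\phi(x),\qquad v_n=\1_E\1_{[a_n,b_n)}(t)\phi(x).
\]
Here $E\in\F_a$, $\sigma^2\phi\in L^2$, and $a_n,b_n$ are the first grid points with $a_n\ge a$ and $b_n\ge b$. The factor $\1_E$ can be pulled out, and we drop it.

If $\varphi$ is a Schwartz function and $c$ is a continuous scalar semimartingale with $c(0)=0$, then
\begin{equation}\label{eq:ibp}
\int_0^tS(t-s)\varphi\dd c(s)=c(t)\varphi+i\int_0^tc(s)S(t-s)\Delta\varphi\dd s .
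\end{equation}
The $\X$ norm of this function is at most $C_\varphi\sup|c|$.

\emph{The first-order term.} By dominated convergence, $(V_k^{(n)}\phi)_k\to(V_k\phi)_k$ in $\ell^2L^2_x$. By \eqref{eq:disc} and Lemma~\ref{le:mart}, both $K(\xi v_n)$ and the stochastic integral in $\cL v$ are bounded linear functions of these sequences, uniformly in $n$. We may therefore replace both sequences by one finite sequence of Schwartz functions. Convergence then follows from \eqref{eq:ibp}, because the interpolations of each $B_k$ converge in $L^2_\omega L^\infty_t$.

\emph{The second-order term.} Let $\widetilde G_j$ be defined like $G_j$, with $W$ in place of $W_n$. On $I_j$,
\[
\sigma^{-1}\xi K_*(\xi\phi)(t)=-\frac i{h_j}\int_0^{t-t_j}\frac{G_j}\sigma\,S(s)(G_j\phi)\dd s .
\]
The integrand differs from $\widetilde G_j^2\phi/\sigma$ by
\[
\frac{G_j}\sigma\big[S(s)(G_j\phi)-\widetilde G_j\phi\big]+\frac{\widetilde G_j}\sigma(G_j-\widetilde G_j)\phi .
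\]
By \eqref{eq:mult}, the $L^2_{\omega,x}$ norm of this difference is at most a constant times
\[
\|S(s)(V_k^{(n)}\phi)-V_k\phi\|_{\ell^2L^2_x}+\|(V_k^{(n)}-V_k)\phi\|_{\ell^2L^2_x},
\]
which tends to zero uniformly for $0\le s\le\|\pin\|$. By \eqref{eq:eps}, we may thus replace $\xi K_*(\xi\phi)$ by $-i\frac{t-t_j}{h_j}\widetilde G_j^2\phi$.

Next we replace $\widetilde G_j^2$ by its mean $\V^2$. By \eqref{eq:disc}, the mean square error is $O\big(\|\sigma^2\phi\|_{L^2_x}^2\sum_jh_j^2\big)$, which tends to zero.

Finally, the primitive of $\1_{[a_n,b_n)}(t)\frac{t-t_j}{h_j}$ converges uniformly to that of $\frac12\1_{[a,b)}$. Approximating $\V^2\phi$ in $L^2_x$ by Schwartz functions and using \eqref{eq:ibp}, we obtain the limit $-\frac i2K(\V^2v)$.\qed

\section{Uniform boundedness -- proof of Theorem~\ref{th:bound}}\label{sec:bound}

Now $W_n=W$, and constants may depend on the law of $W(1)$. Let $n$ be large, and put
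\[
v=\overline{\un},\qquad z=\un-v,\qquad\Gamma_j=\|v\|_{L^p(I_j)}^p+\beta_j^2,\qquad\E_j=\E[\,\cdot\,|\F_{t_j}].
\]

\subsection{Regular and irregular cells}

By duality, $\eps_b(h)$ is a supremum of countably many linear functionals of $b$. Fernique's theorem therefore shows that $\eps_{W(1)}(1)$ has all moments. By dominated convergence, $\tilde\eps(h):=\|\eps_{W(1)}(h)\|_{L^4_\omega}\to0$ as $h\to0$. With $e_j=\eps_{G_j}(h_j)$, Lemma~\ref{le:crude} and \eqref{eq:crude} give the pathwise bounds
\begin{equation}\label{eq:path}
\|z\|_{\X(I_j)}\lesssim1+e_j,\qquad\|\xi z\|_{L^1_tL^2_x(I_j)}\lesssim e_j(1+e_j).
\end{equation}

Call $I_j$ \emph{regular} if $\gamma_j\le\gamma_0$, $\tn{\psi+r_1}_j\le1$ and $\tn{r_2}_j\le\gamma_j^{1+3/d}$. Since $\gamma_j\lesssim1$ and $2<p\le6$, we have $\gamma_j^6\lesssim\gamma_j^p\lesssim\Gamma_j$. By Proposition~\ref{pr:step}, the conditional probability that $I_j$ is irregular is $O(\gamma_j^{12})=O(\Gamma_j^2)$.

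On regular cells we use Proposition~\ref{pr:step} and $\tn z_j\le2$. On irregular cells we use \eqref{eq:path} and the Cauchy--Schwarz inequality. This gives
\begin{gather}
\E_j\big[\1_{\rm reg}\tn z_j^2\big]\lesssim\Gamma_j,\qquad\E_j\big[\1_{\rm irr}\|\xi z\|_{L^1_tL^2_x(I_j)}\big]\lesssim\tilde\eps(h_j)\Gamma_j,\label{eq:cells1}\\
\E_j\|z\|_{\X(I_j)}^{2\rho}\lesssim_\rho\Gamma_j\qquad(\rho\ge1).\label{eq:cells2}
\end{gather}

\subsection{Deriving the bound}

\begin{lem}\label{le:block}
There are $R,\delta>0$, independent of $n$, such that $\PP\big(\|v\|_{\X(a,b)}>R\,\big|\,\F_a\big)\le\frac12$ for all grid points $a<b\le a+\delta$.
\end{lem}

\begin{proof}
Let $R\ge1$. Let $\tau$ be the first $t_j\in[a,b)$ with $\|v\|_{\X(a,t_{j+1})}>R$, and let $\tau=b$ if there is none. All sums below run over $a\le t_j<\tau$. We have $\sum\Gamma_j\lesssim R^p$ and $\sum\beta_j^2\le\eps(\delta)^2R^2$. Put
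\[
\Xi=\|K_a(\xi\un)\|_{\X(a,\tau)}+\Big(\sum\|K_{t_j}(\xi\un)\|_{\X(I_j)}^2\Big)^{1/2},
\]
and split $\xi\un=\xi v+\1_{\rm reg}\,\xi z+\1_{\rm irr}\,\xi z$. For the first term use \eqref{eq:disc} and \eqref{eq:first}. For the second use \eqref{eq:rem} and \eqref{eq:cells1}. For the third use the Strichartz estimate and \eqref{eq:cells1}. The result is
\[
\E[\Xi\,|\,\F_a]\lesssim\big(\eps(\delta)+\tilde\eps(\delta)\big)R^p .
\]

Suppose that $\Xi\le\eta_M$. Then $\|\un\|_{\X(a,\tau)}\le C_M$ by Lemma~\ref{le:det}. Since $z=K_*\N(\un)+K_*(\xi\un)$, it follows that
\[
\|v\|_{\X(a,\tau)}\le C_M+CC_M^{p-1}+\eta_M .
\]
One further cell adds at most $CM$ to this norm. Fix $R$ larger than the total. Then $\Xi\le\eta_M$ forces $\tau=b$. Finally, choose $\delta$ so small that $\PP(\Xi>\eta_M|\F_a)\le\frac12$.
\end{proof}

Let $\|\pin\|\le\delta/2$. Starting from a grid point $a$, advance along the grid until $\|v\|_{\X(a,\cdot)}$ exceeds $R$ or the last grid point in $[a,a+\delta]$ is reached. Then repeat from there. On each resulting block, $\|v\|_\X\le R+CM$. By Lemma~\ref{le:block}, with conditional probability at least $\frac12$ a block has length at least $\delta/2$ or ends at $1$. As in Section~\ref{sec:wp}, $\|v\|_{\X(0,1)}$ has exponential tails, uniformly in $n$. So all moments of $\sum_j\Gamma_j\lesssim1+\|v\|_\X^p$ are uniformly bounded.

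For nonnegative $\F_{t_{j+1}}$-measurable variables $Z_j$ and $\rho\ge1$, the Burkholder--Rosenthal inequality \cite{Bur} gives
\[
\E\Big(\sum_jZ_j\Big)^\rho\lesssim_\rho\E\Big(\sum_j\E_jZ_j\Big)^\rho+\sum_j\E Z_j^\rho .
\]
Take $Z_j=\|z\|^2_{\X(I_j)}$. By \eqref{eq:cells2}, all moments of $\|z\|_{\X(0,1)}$ are uniformly bounded. Since $\un=v+z$, this proves Theorem~\ref{th:bound}, and with it Theorem~\ref{th:main}.\qed

\section{Sharpness of the range -- proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

\subsection{Overview of the proof}

Denote the exponent in Theorem~\ref{th:sharp} by $m_0$, and keep $m$ for the exponent that defines $\X$. We may increase $m_0$ so that $m_0>\max(1,d/2)$ while \eqref{eq:range} still fails. We take $m\le2m_0$. Let $\mathcal V$ be the space of real functions in $L^1\cap L^{m_0}$.

For real $\chi\in C_c^\infty$ and deterministic $f$ with $\|f\|_{L^2_x}\le M$, let $U$ be the solution of
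\begin{equation}\label{eq:U}
i\partial_tU+\Delta U=\N(U)-\frac{\chi^2}{4\pi}U,\qquad U(0)=f .
\end{equation}
It is global by Lemma~\ref{le:crude}. We need two lemmas. The first is a form of the classical ponderomotive effect, in which a rapidly oscillating potential acts through its square.

\begin{lem}\label{le:res}
Let $W_n=\chi(x)\cos(\sqrt{2\pi n}\,x_1)B_1(t)$, and let $\pin$ be uniform with $n$ cells. Then $\un\to U$ in $\X(0,1)$ in probability.
\end{lem}

\begin{lem}\label{le:trap}
There are pairs $(\chi,f)$ with $\|\chi\|_{\mathcal V}+\|f\|_{L^2_x}$ arbitrarily small and, at the same time, $\|U\|_{L^p(0,1)}$ arbitrarily large.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:sharp} assuming Lemmas~\ref{le:res} and~\ref{le:trap}]
Let $(q_1,r_1)$ be the admissible pair with $q_1=4m_0/d$. By H\"older's inequality,
\[
\|K_a(Vy)\|_{\X(J)}\lesssim\|Vy\|_{L^{q_1'}_tL^{r_1'}_x(J)}\le|J|^{1-\frac d{2m_0}}\|V\|_{L^{m_0}}\|y\|_{\X(J)} .
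\]
Use this in place of \eqref{eq:crude}. For fixed $n$ and $\omega$, the proof of Lemma~\ref{le:crude} then gives a solution $\un[V,f]\in\X(0,1)$ for each $(V,f)$ in the Baire space
\[
\mathcal Z=\mathcal V\times\{\|f\|_{L^2_x}<M\}.
\]
Subdividing time as in Lemma~\ref{le:det} gives the usual stability statement. If $\tilde u$ satisfies the same Duhamel formula up to a sufficiently small error $z$, then $\|\tilde u-\un[V,f]\|_\X\le C\|z\|_\X$. Here $C$ and the smallness depend only on $n$, $\omega$, and bounds for $\|V\|_{\mathcal V}$ and $\|\tilde u\|_\X$. In particular, $\un[V,f]$ is continuous in $(V,f)$. By Fatou's lemma, the sets
\[
O_N=\bigcup_{n\ge N}\Big\{(V,f)\in\mathcal Z:\ \PP\big(\|\un[V,f]\|_{L^p}>N\big)>1-\tfrac1N\Big\}
\]
are open. It suffices to prove that they are dense, since any point of $\bigcap_NO_N$ has the required property.

By the two lemmas, $O_N$ contains pairs $(V_1,f_1)$ of arbitrarily small norm. Let $(V_0,f_0)\in\mathcal Z$, and fix such a small pair together with its $n$. Put $U_i=\un[V_i,f_i]$, and let $T_x$ denote translation by $x$. As $|x|\to\infty$, approximation by compactly supported functions shows that
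\begin{align*}
V_0\,T_xU_1+(T_xV_1)U_0&\to0\quad\text{in }L^{q_1'}_tL^{r_1'}_x,\\
\N(U_0+T_xU_1)-\N(U_0)-\N(T_xU_1)&\to0\quad\text{in }L^{p'}.
\end{align*}
By stability, $\un[V_0+T_xV_1,f_0+T_xf_1]-U_0-T_xU_1\to0$ in $\X$, almost surely. Also $\liminf\|U_0+T_xU_1\|_{L^p}\ge\|U_1\|_{L^p}$. By Fatou's lemma, $(V_0+T_xV_1,f_0+T_xf_1)\in O_N$ for large $|x|$. So $O_N$ is dense.
\end{proof}

\subsection{Resonant noise -- proof of Lemma~\ref{le:res}}

We apply Proposition~\ref{pr:stab} with $u=U$ and with $\sigma$ constant. Condition \eqref{eq:H1} follows from the Strichartz estimate on each cell. By \eqref{eq:L}, \eqref{eq:ubar} and density, condition \eqref{eq:H2} reduces to
\begin{equation}\label{eq:res}
\cL_nv_n\to-\frac1{4\pi}K(\1_{[a,b)}\chi^2\phi)\quad\text{in }L^2_\omega\X,\qquad v_n=\1_{[a_n,b_n)}\phi,
\end{equation}
for $\phi\in C_c^\infty$ and grid points $a_n\to a$, $b_n\to b$.

Put $h=1/n$ and $k=\sqrt{2\pi n}$, so that $k^2h=2\pi$. On $I_j$ we have $\xi=h^{-1/2}\zeta_j\chi\cos(kx_1)$, where the $\zeta_j$ are independent standard Gaussians. The Galilean identity is
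\[
S(s)(e^{\pm ikx_1}\varphi)=e^{-ik^2s\pm ikx_1}(S(s)\varphi)(x\mp2kse_1).
\]
It shows that, for $0\le s\le h$, the function $S(s)(\cos(kx_1)\chi\phi)$ is bounded in $L^2_x\cap L^r_x$ and equals $e^{-ik^2s}\cos(kx_1)\chi\phi+O_{L^2_x}(\sqrt h)$. Integrate in $s$, and use $k^2t_j\in2\pi\mathbb Z$. For $t_j\le t\le t_{j+1}$ we obtain
\begin{equation}\label{eq:osc}
K_{t_j}(\xi\phi)(t)=-\frac{\sqrt h\,\zeta_j}{2\pi}\big(1-e^{-ik^2t}\big)\cos(kx_1)\chi\phi+O_{L^2_x}(h|\zeta_j|).
\end{equation}

The main term vanishes at $t=t_{j+1}$. So, in the decomposition \eqref{eq:split} of $K(\xi v_n)$, the martingale satisfies $\E\|Z(1)\|^2_{L^2_x}=O(h)$. The other term is $O(\sqrt h\max_j|\zeta_j|)$ in $L^\infty_t(L^2_x\cap L^r_x)$. Hence $K(\xi v_n)\to0$ in $L^2_\omega\X$.

For the second-order term, \eqref{eq:osc} gives
\[
\xi K_*(\xi\phi)=-\frac{\zeta_j^2}{4\pi}\big(1-e^{-ik^2t}\big)\big(1+\cos(2kx_1)\big)\chi^2\phi+O_{L^2_x}(\sqrt h\,\zeta_j^2).
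\]
The error is negligible, and by \eqref{eq:disc} we may replace $\zeta_j^2$ by $1$. The non-oscillating term gives the limit in \eqref{eq:res}. The other terms are multiples of
\[
F=e^{-i\nu k^2t+i\nu'kx_1}\chi^2\phi,\qquad\nu\in\{0,1\},\quad\nu'\in\{0,\pm2\},\quad(\nu,\nu')\ne(0,0).
\]
In each case $\nu\ne\nu'^2$. The function $y=F/((\nu-\nu'^2)k^2)$ satisfies $(i\partial_t+\Delta)y=F+O_{L^2_x}(1/k)$ and $\|y\|_\X=O(k^{-2})$. Therefore $K(\1_{[a_n,b_n)}F)\to0$ in $\X$.\qed

\subsection{Trapping -- proof of Lemma~\ref{le:trap}}

Put $b=\chi^2/4\pi$, and take $f\in C_c^\infty$. By the standard persistence of regularity \cite{Caz}, $U$ stays in $H^1$ and conserves the energy
\[
E=\int\Big(|\nabla U|^2-b|U|^2+\frac{2\mu}p|U|^p\Big)\dd x .
\]
Suppose that $E<0$. Then, at all times,
\begin{equation}\label{eq:energy}
|E|+\|\nabla U\|_{L^2_x}^2\le\int b|U|^2\dd x+\frac2p\|U\|_{L^p_x}^p .
\end{equation}
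By H\"older's inequality, $c:=\inf_t\|U(t)\|_{L^p_x}>0$. Now replace $(\chi,f)$ by $(\lambda\chi(\lambda\,\cdot),\lambda^{d/2}f(\lambda\,\cdot))$. This preserves $\|f\|_{L^2_x}$ and multiplies $\|\chi\|_{L^s}$ by $\lambda^{1-d/s}$. The new solution has $L^p(0,1)$ norm at least $c\lambda^{2/p}$.

To arrange $E<0$, it is enough to find $\phi\in C_c^\infty$ with $\int|\nabla\phi|^2<\int b|\phi|^2$, and to let $f$ be any sufficiently small multiple of $\phi$.

\emph{Case $d\ge3$, $m_0<d$.} Fix $\phi\neq0$, and take $\chi$ large on its support. As $\lambda\to\infty$, the rescaled $\chi$ tends to zero in $\mathcal V$.

\emph{Case $d=2$, $m_0\le2$.} Take any $\chi\neq0$ that is small in $\mathcal V$. In the plane there are functions $\phi$ equal to $1$ on the support of $\chi$ with arbitrarily small Dirichlet integral. Rescaling with $\lambda\ge1$ does not increase $\|\chi\|_{\mathcal V}$.

\emph{Case $d=1$, $m_0<2$.} Fix $\phi$ with $\phi=1$ on $[-1,1]$ and $\int|\phi'|^2<1$, and fix a small multiple $f$ of $\phi$. Consider all $\chi$ supported in $[-1,1]$ with $\int b=1$. The energy $E<0$ is the same for all of them. Moreover,
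\[
\int b|U|^2\dd x\le\|U\|_{L^\infty_x}^2\le2\|U\|_{L^6_x}^{3/2}\|\partial_xU\|_{L^2_x}^{1/2}.
\]
By Young's inequality, \eqref{eq:energy} gives $|E|\lesssim\|U\|_{L^6_x}^2+\|U\|^6_{L^6_x}$. So $c$ is bounded below independently of $\chi$. Choose $\lambda$ large, and then shrink the support of $\chi$. Since $\|\chi\|_{L^2}$ is fixed and $m_0<2$, the rescaled $\chi$ tends to zero in $\mathcal V$.\qed

\appendix

\section{Some Gaussian inequalities}

Let $H$ be the $L^2$ space of a $\sigma$-finite measure space. Let $g=\sum_kc_k\zeta_k$ be a real Gaussian field on that space, with $\sum_kc_k^2\le1$. Let $\cP_\nu$ be the sum of the Wiener chaoses of order at most $\nu$ in $(\zeta_k)$, and put $\cP_\nu(H)=\cP_\nu\otimes H$. Deterministic bounded operators on $H$ preserve $\cP_\nu(H)$.

If $\Phi\in\cP_\nu(H)$, then $g\Phi\in\cP_{\nu+1}(H)$, and
\begin{align}
\|g\Phi\|_{L^2_\omega H}&\le2\sqrt{\nu+1}\,\|\Phi\|_{L^2_\omega H},\label{eq:mult}\\
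\|\Phi\|_{L^\rho_\omega H}&\le\rho^{\nu/2}\|\Phi\|_{L^2_\omega H}\qquad(\rho\ge2).\label{eq:hyper}
\end{align}
Indeed, multiplication by a standard Gaussian is the sum of a creation and an annihilation operator, whose norms on $\cP_\nu$ are $\sqrt{\nu+1}$ and $\sqrt\nu$. Applying this at each point and integrating gives \eqref{eq:mult}. The bound \eqref{eq:hyper} follows from Nelson's scalar hypercontractivity and Minkowski's inequality. See \cite{Jan} for both scalar facts.

The last lemma uses the trace method, which is familiar from the study of NLS with random data \cite{Bou,DNY}.

\begin{lem}\label{le:word}
Let $T_1,\dots,T_\nu$ be deterministic bounded operators on $H$. Let $T_0$ be a deterministic operator of rank at most $N$ from a Hilbert space into $H$. Then $T=T_\nu gT_{\nu-1}g\cdots gT_0$ satisfies, for every integer $\ell\ge1$,
\[
\big\|\,\|T\|_{\rm op}\big\|_{L^{2\ell}_\omega}\le N^{1/(2\ell)}(8\ell\nu)^{\nu/2}\prod_{i=0}^\nu\|T_i\|_{\rm op}.
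\]
\end{lem}

\begin{proof}
Normalize so that $\|T_i\|_{\rm op}=1$. Let $(e_j)$ be an orthonormal basis of $(\ker T_0)^\perp$. Then
\[
\|T\|_{\rm op}^{2\ell}\le\sum_j\langle(T^*T)^\ell e_j,e_j\rangle.
\]
The vector $(T^*T)^\ell e_j$ is obtained from $e_j$ by deterministic contractions and $2\ell\nu$ multiplications by $g$. All intermediate vectors are Gaussian polynomials, so \eqref{eq:mult} applies at each step. The $L^2_\omega$ norm of this vector is therefore at most $2^{2\ell\nu}\sqrt{(2\ell\nu)!}\le(8\ell\nu)^{\ell\nu}$. Sum over the at most $N$ values of $j$.
\end{proof}

\end{document}
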